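\documentclass[12pt,a4paper]{article}
\usepackage[margin=20truemm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Rep}{\mathcal R}
\newcommand{\Sh}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\mathrm{dist}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE Two-dimensional superconformal field theories\\[2mm] from Riemann surfaces with boundaries and corners}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compactify the twisted 4-dimensional $\Ncal=4$ super Yang-Mills theory on a Riemann surface with arbitrary metric, boundary shape and corners, reducing the gauge group to a subgroup on each edge.
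We show that $\Ncal=(2,2)$ supersymmetry is preserved and calculate the central charge, which acquires a contribution from each corner.
The vacua are described by a Calabi-Yau variety of complex dimension $c/3$, which is smooth under a simple condition on the edges.
On a boundary circle without corners, all half-BPS boundary conditions give the same central charge, and this result extends to $\Ncal=2$ superconformal theories.
We also show that no local elliptic boundary condition preserves more supersymmetry.
\end{abstract}

\section{Introduction and summary}
Compactification on a surface produces two-dimensional field theories whose properties reflect the geometry of the surface.
The $\Ncal=4$ super Yang-Mills theory (SYM) on a closed Riemann surface, with the $\Ncal=(4,4)$ twist, gives a sigma model on the Hitchin moduli space \cite{BJSV}.
Central charges for closed surfaces are known from holography and $c$-extremization \cite{MN,BB}.

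Nagasaki and Yamaguchi \cite{NY} introduced a boundary.
For a surface of constant curvature with one geodesic boundary circle and the NS5-like boundary condition, they found $\Ncal=(2,2)$ supersymmetry.
A doubling trick gave $c=3d_G|\chi|$ for Euler number $\chi<0$, where $d_G$ is the dimension of the gauge group $G$.
They left open the existence of non-geodesic boundaries, the effect of other boundary conditions, the reason for the agreement with closed surfaces, and the suggestion that the theory is a Calabi-Yau sigma model.

Nagasaki later wrote the bulk action in $\Ncal=(2,2)$ superspace \cite{N}.
In flat space, half-BPS boundary conditions are described in \cite{GW1,GW2}, and less supersymmetric boundaries and corners in \cite{HOY,BDGH,CO,GO}.
Surfaces with boundary also appear in the study of Higgs bundles and the geometric Langlands program \cite{BS,GW3}.
To our knowledge, the $\Ncal=(2,2)$ central charge has not been calculated beyond the setting of \cite{NY}.

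In this paper $\Sigma$ is a compact Riemann surface with any metric and any piecewise smooth boundary.
Each edge $e$ carries a closed subgroup $H_e\subset G$ with Lie algebra $\h_e$.
The case $H_e=G$ is the NS5-like (Neumann) condition, and $H_e=1$ is the Dirichlet condition.
Our results are the following.
\begin{enumerate}
\item All these data preserve $\Ncal=(2,2)$ supersymmetry. A curved edge turns one Neumann condition into a Robin condition.

\item The central charge is
\begin{equation}\label{main}
\boxed{\;c=-3d_G\,\chi(\Sigma)+\frac32\sum_{\text{corners }v}\dim\frac{\h_e+\h_{e'}}{\h_e\cap\h_{e'}}\;}
\end{equation}
where $e,e'$ are the edges meeting at $v$. The result of \cite{NY} is the case of one geodesic Neumann circle. With corners, $c$ can be positive on a disk, where every value $c=3,6,9,\dots$ occurs.

\item For connected subgroups, the vacua are described by an explicit affine variety whose regular part has dimension $c/3$ and a nowhere vanishing holomorphic volume form. If there are both a Neumann edge and a Dirichlet edge, this variety is smooth and is the whole space of classical vacua.

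\item Equation \eqref{main} still holds when circles without corners have flat collars and carry arbitrary half-BPS boundary conditions, including Nahm poles and strongly coupled boundary theories. For an $\Ncal=2$ superconformal field theory (SCFT) with central charges $a_{4d},c_{4d}$ and boundaries of this kind, one obtains $\Ncal=(0,2)$ supersymmetry with
\begin{equation}\label{N2}
c_R=-12(2a_{4d}-c_{4d})\,\chi(\Sigma),\qquad c_L=-12\,c_{4d}\,\chi(\Sigma).
\end{equation}

\item For any twist of the $\Ncal=4$ SYM, a local elliptic boundary condition preserves at most half of the twisted supercharges of each chirality.
\end{enumerate}

As in \cite{NY}, $c$ means three times the 't Hooft anomaly coefficient of the right-moving R-symmetry.
It is the infrared central charge if the theory flows to an SCFT with this R-symmetry.
We do not prove that this fixed point exists, and ``Calabi-Yau'' refers to the holomorphic volume form, not to a Ricci-flat metric.
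Results 1, 2, 3 and 5 are derived from the action.
Result 4 covers theories without a Lagrangian and uses two standard properties of anomalies, stated in subsection \ref{other}.
Corners at which a Nahm pole ends, and gravity duals of \eqref{main}, remain for future work.

Section 2 reviews the twisted action and fixes the geometric data.
Section 3 derives the five results in the order listed.

\section{Twisted $\Ncal=4$ SYM on a surface with corners}

\subsection{The action in two-dimensional superspace}
The group $G$ is compact and connected, and the fields take values in its Lie algebra $\g$.
We extend a positive invariant inner product $(\ ,\ )$ bilinearly to $\g_\C$ and put $|\xi|^2=(\bar\xi,\xi)$.
The coordinates are $x^m$ $(m=0,1)$ on $\R^{1,1}$ and $x^i$ $(i=2,3)$ on $\Sigma$.
The gamma matrices and the scalars $\Phi_4,\dots,\Phi_9$ are labelled as in \cite{NY}.

The $\Ncal=(4,4)$ twist turns $(\Phi_4,\Phi_5)$ into a one-form $\Phi$ on $\Sigma$.
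We keep the four supersymmetry parameters obeying
\begin{equation}\label{eps}
\Gamma^{2345}\epsilon=-\epsilon,\qquad \Gamma^{3579}\epsilon=\epsilon .
\end{equation}
The first condition makes $\epsilon$ invariant under simultaneous rotations of the 23 and 45 planes.
The second condition is therefore independent of the frame on $\Sigma$.

With respect to \eqref{eps} the theory is an $\Ncal=(2,2)$ gauge theory whose fields are labelled by the points of $\Sigma$ \cite{N}; see also \cite{KW,BDGH}.
Its multiplets are:
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
multiplet & components & scalar & $(R_V,R_A)$ of the scalar\\\hline
vector $V$ & $A_m,\sigma,\lambda,\mathsf D$ & $\sigma=\Phi_6+i\Phi_8$ & $(0,2)$\\
chiral $\A$ & $\A,\psi,\mathsf F$ & $\A=A_idx^i+i\Phi$ & $(0,0)$\\
chiral $\varphi$ & $\varphi,\psi',\mathsf F'$ & $\varphi=\Phi_7+i\Phi_9$ & $(2,0)$\\\hline
\end{tabular}
\end{center}
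Write $\D=d+\A$ for the complex covariant derivative on $\Sigma$, and $\F=\D^2$ for its curvature.
Up to normalization constants, the Lagrangian density is
\begin{equation}\label{L}
\mathcal L=\int d^4\theta\,\bigl(-|\sigma|^2+|\varphi^V|^2+2|\mathrm{Im}\,\A^V|^2\bigr)+\Bigl(\int d^2\theta\,(\varphi,*\F)+\text{c.c.}\Bigr).
\end{equation}
Here each symbol stands for its superfield, and the superscript $V$ denotes the complexified gauge transformation by $e^V$.
Eliminating the auxiliary fields gives the potential density
\begin{align}
2U&=|\F|^2+|\D\varphi|^2+|\mu|^2+\sum_{a=6,8}\bigl(|\D\Phi_a|^2+|[\varphi,\Phi_a]|^2\bigr)+|[\Phi_6,\Phi_8]|^2,\label{U}\\
\mu&=\nabla^i\Phi_i+[\Phi_7,\Phi_9],\nonumber
\end{align}
where $\nabla$ contains $A$ and the Levi-Civita connection.
For any metric, \eqref{L} agrees with the twisted Yang-Mills Lagrangian up to a total derivative on $\Sigma$ \cite{N}.
We take \eqref{L} itself as the Lagrangian, which fixes the boundary terms.

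The right-moving R-charge is $Q^R=(R_V+R_A)/2$, the same charge as in \cite{NY}, and
\begin{equation}\label{cdef}
c=3\,\mathrm{Tr}_{\text{Weyl fermions}}\,\Gamma^{01}(Q^R)^2 .
\end{equation}
A chiral multiplet with $R_V=r$ contributes $(r/2-1)^2-(r/2)^2=1-r$ to $c/3$.
A vector multiplet contributes $-1$.

\subsection{Riemann surfaces with corners}\label{geom}
Let $\Sigma$ be compact, connected and oriented, with $\partial\Sigma\neq\emptyset$.
The boundary consists of smooth edges meeting at corners with angles in $(0,2\pi)$.
The angle $\pi$ is allowed and describes a jump of the boundary condition.
On a circle without corners we mark one point and treat it as a corner with $e=e'$.
At a corner we put $H_v=H_e\cap H_{e'}$, with Lie algebra $\h_v$.

The gauge bundle has a reduction to $H_e$ along each edge, and a reduction to $H_v$ at each corner contained in the two adjacent ones.
All topological types are included.
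Near the boundary we use frames compatible with these reductions.

We can cut $\Sigma$ into a disk along
\begin{equation}
p=1-\chi(\Sigma)
\end{equation}
arcs that end at corners.
The corners, the edges, these $p$ cuts and the disk form a cell decomposition of $\Sigma$, which we fix once and for all.

\section{Supersymmetric boundary conditions and central charge}

\subsection{Boundary condition for an arbitrary shape}
On an edge $e$, let $t$ be the unit tangent and $n$ the outward unit normal.
The geodesic curvature $k$ is defined by $\nabla_tn=kt$.
Let $\parallel$ and $\perp$ denote the projections to $\h_{e,\C}$ and to its orthogonal complement.
We restrict gauge transformations to lie in $H_e$ on $e$, and impose on all components of the multiplets
\begin{equation}\label{bc}
V^\perp=0,\qquad \A_t^\perp=0,\qquad \varphi^\parallel=0 .
\end{equation}

These conditions are preserved by the off-shell supersymmetry transformations.
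Indeed, in Wess-Zumino gauge the variation of a field is a sum of terms of three kinds:
\begin{itemize}
\item a field of the same multiplet, or its derivative along $\R^{1,1}$;
\item the bracket of such a field with a field of $V$;
\item for the multiplet $\A$ only, $\D$ acting on a field of $V$.
\end{itemize}
The first two kinds respect \eqref{bc} because $[\h_e,\h_e]\subset\h_e$ and $[\h_e,\h_e^\perp]\subset\h_e^\perp$.
For the third kind only the tangential component matters, and $\D_t$ preserves $\h_{e,\C}$-valued functions on $e$.

At each point of $\Sigma$, the density \eqref{L} is a superspace integral of a gauge invariant superfield.
Its variation is a total derivative along $\R^{1,1}$ only, so no integration by parts on $\Sigma$ is needed.
The action is therefore invariant under all four supercharges, whatever the metric and the shape of the boundary.

The remaining boundary conditions are equations of motion of this invariant action.
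The field $\mathsf D$ appears in the coupling $\int(\Phi^i,\nabla_i\mathsf D)$, whose boundary term gives $\Phi_n^\parallel=0$.
In the same way $\lambda$ gives $\psi_n^\parallel=0$.
Varying $A_m$, $\sigma$, $\A$ and $\varphi$ then gives
\[
F_{nm}^\parallel=0,\quad(\nabla_n\sigma)^\parallel=0,\quad\F_{nt}^\parallel=0,\quad\mu^\perp=0,\quad(\D_n\varphi)^\perp=0 .
\]
The components of the complex curvature are
\[
\F_{nt}=F_{nt}-[\Phi_n,\Phi_t]+i\bigl(\nabla_n\Phi_t+k\Phi_t-D_t\Phi_n\bigr),
\]
where $D_t$ is the gauge covariant derivative of the function $\Phi_n$ along $e$.
Both $[\Phi_n,\Phi_t]$ and $D_t\Phi_n$ lie in $\h_e^\perp$.
The bosonic boundary conditions are thus
\begin{align}
\parallel:&\quad F_{nm}=F_{nt}=0,\quad \nabla_n\sigma=0,\quad (\nabla_n+k)\Phi_t=0,\quad \Phi_n=\varphi=0,\label{par}\\
\perp:&\quad A_m=A_t=0,\quad \sigma=\Phi_t=0,\quad \mu=0,\quad \D_n\varphi=0 .\label{perp}
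\end{align}
For $k=0$ these are the conditions of \cite{GW1} that reduce $G$ to $H_e$.
For $k=0$ and $H_e=G$ they are those of \cite{NY}.
The term $k\Phi_t$ is the correction needed on a non-geodesic Neumann edge.

We add no fields at the corners, and define the modes there by requiring $V$ and $\varphi$ to have finite energy.
By a \emph{vacuum} we mean a solution of $U=0$ and \eqref{par}, \eqref{perp} that is smooth away from the corners.
Near a corner we require $\A=u^{-1}du$, with $u$ continuous, of finite energy, and in $H_{e,\C}$ on each adjacent edge.
The trivial vacuum always exists.

\subsection{Massless fields and the central charge}\label{cc}
The doubling trick is not available for these surfaces, so we count the zero modes directly.
Expand around any vacuum with $\sigma=\varphi=0$.
Let $\Omega^0$ and $\Omega^2$ be the spaces of $\g_\C$-valued fields $f$ and $\eta$ that are square integrable together with $\D f$ and $\D\eta$, and that satisfy
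\begin{equation}
f|_e\in\h_{e,\C},\qquad \eta|_e\in\h_{e,\C}^\perp .
\end{equation}
They contain the modes of $V$ and of $\varphi$, respectively.
Smooth fields vanishing near the corners are dense in both spaces.
To see this, truncate the norm of a field, which preserves the boundary condition, and then apply a logarithmic cutoff at each corner.

The gauge coupling and the superpotential pair these modes with one-forms through the mass operator
\begin{equation}
M:\Omega^0\oplus\Omega^2\to L^2(T^*\Sigma\otimes\g_\C),\qquad M(f,\eta)=\D f+\overline{*\D\eta}.
\end{equation}
The two terms are orthogonal, because $\F=0$ and the boundary conditions give
\begin{equation}\label{orth}
\int_\Sigma(\D\eta\wedge\D f)=\oint(\eta,\D f)=0 .
\end{equation}
Hence $\|M(f,\eta)\|^2=\|\D f\|^2+\|\D\eta\|^2$.
By Rellich's theorem $M$ has closed range and a discrete mass spectrum.
Massive fermions do not contribute to \eqref{cdef}.
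The massless multiplets are
\begin{center}
\begin{tabular}{ll}
vector multiplets: & $\ker(\D|_{\Omega^0})$,\\
chiral multiplets with $R_V=0$: & $\operatorname{coker}M\cong Z/\D\Omega^0$,\\
chiral multiplets with $R_V=2$: & $\ker(\D|_{\Omega^2})$,
\end{tabular}
\end{center}
where
\begin{equation}
Z=\Bigl\{\alpha\in L^2:\ \int_\Sigma(\D\eta\wedge\alpha)=0\ \text{ for all }\eta\in\Omega^2\Bigr\}.
\end{equation}

Let $\Sh$ be the sheaf of local solutions of $\D f=0$ with $f|_e\in\h_{e,\C}$.
Its stalks are $\g_\C$ in the interior, $\h_{e,\C}$ on an edge and $\h_{v,\C}$ at a corner.
We show that the three spaces above are $H^0(\Sh)$, $H^1(\Sh)$ and $H^2(\Sh)^*$.
For scalar coefficients and mixed Dirichlet-Neumann conditions, the analogous Hodge theory is in \cite{GMM}.
The statement for $H^0$ is the definition of $\Sh$.

For $H^1$, we claim that every $\alpha\in Z$ is locally $\D f$ with $f$ a local section of $\Omega^0$.
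Work on a small disk, half-disk or sector, in a frame where $\D=d$.
Testing against $\eta$ supported in the interior gives $d\alpha=0$, so $\alpha=df$ with $f$ of finite energy.
Testing against $\eta$ supported near an edge shows that $f$ is a constant $c_e$ modulo $\h_{e,\C}$ along $e$.
At a smooth boundary point we subtract this constant.

At a corner, project $f$ to $\g_\C/(\h_e+\h_{e'})_\C$.
The projection is constant on each of the two edges.
If the two constants differed, the arc of radius $r$ would contribute at least $\mathrm{const}/r$ to $\int|df|^2$, and the energy would diverge.
So they agree, and there is a single constant congruent to $c_e$ modulo $\h_{e,\C}$ and to $c_{e'}$ modulo $\h_{e',\C}$.
Subtracting it proves the claim.

Together with \eqref{orth}, this gives an exact sequence of sheaves
\begin{equation}
0\to\Sh\to\Omega^0\xrightarrow{\ \D\ }Z\to0 .
\end{equation}
The sheaf $\Omega^0$ admits partitions of unity and so has no higher cohomology.
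Therefore $H^1(\Sh)=Z/\D\Omega^0$.

The cohomology of $\Sh$ is also computed by the cell decomposition of subsection \ref{geom}:
\begin{equation}\label{cell}
\bigoplus_v\h_{v,\C}\ \longrightarrow\ \g_\C^{\,p}\oplus\bigoplus_e\h_{e,\C}\ \longrightarrow\ \g_\C .
\end{equation}
An element of $H^2(\Sh)^*$ is an element of $\g_\C$ orthogonal to the image of the second map.
Regard it as a parallel section on the disk.
Orthogonality to the cut terms says that it glues across the cuts, and orthogonality to the edge terms says that it lies in $\h_{e,\C}^\perp$ on $e$.
Thus $H^2(\Sh)^*=\ker(\D|_{\Omega^2})$.

Adding the contributions listed after \eqref{cdef}, and using \eqref{cell}, we find
\begin{equation}\label{count}
\frac c3=-\dim H^0+\dim H^1-\dim H^2=-d_G\,\chi(\Sigma)+\sum_e\dim\h_e-\sum_v\dim\h_v .
\end{equation}
Each edge has two ends, so the last two sums equal $\frac12\sum_v(\dim\h_e+\dim\h_{e'}-2\dim\h_v)$.
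This is \eqref{main}.
The result is independent of the vacuum, the metric and the corner angles.

The symmetry $Q^R$ has no mixed anomaly with the unbroken gauge group.
For a generator $\xi\in H^0(\Sh)$, that anomaly is the alternating trace of $\mathrm{ad}\,\xi$ on \eqref{cell}, and $\mathrm{ad}\,\xi$ is traceless on each reductive summand.

The counting also explains the agreement noticed in \cite{NY}.
Without corners, $c/3$ is $-d_G$ times the Euler characteristic of the de Rham complex.
This is $\chi(\Sigma)$ whether or not $\Sigma$ has a boundary.

As a check of the corner term, take a flat rectangle with Neumann horizontal edges and Dirichlet vertical edges, in the trivial vacuum.
Separation of variables gives no zero modes for $V$ or $\varphi$, and only the constant horizontal one-forms for $\A$.
Hence $c=3d_G$, in agreement with $-3d_G+4\cdot\frac32d_G$.

\subsection{The Calabi-Yau target space}\label{CY}
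In this subsection all $H_e$ and $H_v$ are connected.
Choose a frame at each corner.
A flat complex connection obeying \eqref{bc} is then described by its holonomies $g_1,\dots,g_p$ along the cuts and $h_e$ along the edges.
The holonomy $w$ around the disk is trivial, and changes of frame form a group $K$:
\begin{equation}
\Rep=\Bigl\{(g_j,h_e)\in G_\C^{\,p}\times\prod_eH_{e,\C}:\ w=1\Bigr\},\qquad K=\prod_vH_{v,\C},\qquad \M=\Rep/\!/K .
\end{equation}
Quotients of this type were studied in Poisson geometry in \cite{LS}.
The two maps in \eqref{cell} are the infinitesimal action of $K$ and the differential of $w$.

A point of $\Rep$ is called stable if its orbit is closed and its stabilizer is finite.
Equivalently, its orbit map $K\to\Rep$ is proper \cite{GIT}.
The regular part $\M^\circ\subset\M$ consists of the stable orbits with $H^2(\Sh)=0$.
We show the following.
\begin{enumerate}
\item[(i)] $\M^\circ$ is a complex orbifold of dimension $c/3$ with a nowhere vanishing holomorphic volume form.
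\item[(ii)] Each point of $\M^\circ$ corresponds to exactly one vacuum up to gauge transformations.
\item[(iii)] If one edge is Neumann and one $H_v$ is trivial, then $\M=\M^\circ$ is a smooth affine variety and is the whole space of vacua.
\end{enumerate}
The condition on $H_v$ in (iii) holds whenever there is a Dirichlet edge.

\paragraph{(i) Volume form.}
Where $H^2=0$ the differential of $w$ is surjective, so $\Rep$ is smooth.
At a stable point $H^0=0$, and \eqref{count} shows that the quotient has dimension $c/3$.
A connected complex reductive group $L$ has a bi-invariant holomorphic volume form $\omega_L$.
Define $\omega_\Rep$ by
\begin{equation}
\omega_\Rep\wedge w^*\omega_{G_\C}=\bigwedge_j\omega_{G_\C}(g_j)\wedge\bigwedge_e\omega_{H_{e,\C}}(h_e).
\end{equation}
The group $K$ acts on each factor by left and right multiplication and on $w$ by conjugation, so $\omega_\Rep$ is invariant.
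Contract it with the vector fields of a basis of $\mathrm{Lie}\,K$.
Since $\det\mathrm{Ad}_K=1$, the result descends to a nowhere vanishing top form on $\M^\circ$.
For purely Neumann boundaries, such a form is known from \cite{HP}.

\paragraph{(ii) Solution of the D-term equation.}
At a point of $\M^\circ$ we have $H^0=H^2=0$, so \eqref{U} forces $\sigma=\varphi=0$.
It remains to solve
\begin{equation}\label{Dterm}
\nabla^i\Phi_i=0,\qquad \Phi_n^\parallel=0
\end{equation}
in the given complex gauge orbit.
We adapt the harmonic metric method of Donaldson and Corlette \cite{DC} to our boundary conditions.

Put $X=G_\C/G$, with base point $o$.
It is simply connected and non-positively curved.
The subspaces $X_e=H_{e,\C}/H_e$ and $X_v=H_{v,\C}/H_v$ are closed and convex.
A splitting $\A=A+i\Phi$ compatible with the boundary data is a section $s$ of the flat $X$-bundle with $s|_e\in X_e$.
Equation \eqref{Dterm} is the Euler-Lagrange equation of
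\[
E(s)=\int_\Sigma|ds|^2=\int_\Sigma|\Phi|^2 .
\]

We need the estimate
\begin{equation}\label{dist}
\dist(x,X_v)\le C\bigl(\dist(x,X_e)+\dist(x,X_{e'})\bigr),\qquad x\in X .
\end{equation}
Use $H_{v,\C}$ to move the point of $X_v$ nearest to $x$ to $o$.
Then $x=e^{i\xi}o$ with $\xi\perp\h_v$, and the left side is $|\xi|$.
The map $\log:e^{i\xi}o\mapsto\xi$ does not increase distances and sends $X_e$ onto $\h_e$.
So the sum on the right is at least $\dist(\xi,\h_e)+\dist(\xi,\h_{e'})$.
This expression is a norm on $\h_v^\perp$, which proves \eqref{dist}.

\emph{Existence.}
Take a minimizing sequence for $E$, and let $s$ be any member of it.
By Fubini's theorem we can choose an arc around each corner, with radius in a fixed interval, whose image under $s$ has uniformly bounded length.
Its ends lie in $X_e$ and $X_{e'}$.
By \eqref{dist} its image stays within bounded distance of a point $\gamma_vo\in X_v$, with $\gamma_v\in H_{v,\C}$.

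In the same way we join these arcs by paths along the cuts and edges whose images have bounded length.
In the frames $\gamma_v$, every holonomy $g_j$ and $h_e$ then moves $o$ by a bounded distance.
These holonomies thus stay in a compact subset of $\Rep$.
Properness of the orbit map shows that the $\gamma_v$ are bounded.

By the Poincar\'e inequality, $\log s$ is now bounded in $W^{1,2}$ on the cut disk, and a subsequence converges weakly.
Boundary values converge in $L^2$, so the edge and gluing conditions persist.
The energy is lower semicontinuous, so the limit is a minimizer.

\emph{Regularity.}
Let $E(r)$ be the energy of the minimizer in a small disk, half-disk or sector of radius $r$.
For almost every $r$, the image of the bounding arc has length $\ell$ with $\ell^2\le CrE'(r)$.
It lies within distance $C\ell$ of a point $x_0$ of $X$, $X_e$ or $X_v$, respectively, where the last case uses \eqref{dist}.

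Replace $s$ inside the arc by the geodesic cone from $x_0$.
Convexity of $X_e$ makes this an allowed section.
Non-positive curvature bounds its energy by $CrE'(r)$.
Hence $E(r)\le CrE'(r)$, and so $E(r)=O(r^{1/C})$.
By Morrey's growth lemma \cite{Morrey}, such a power bound implies H\"older continuity, here including the corners.

Continuous weakly harmonic maps are smooth in the interior, and up to a smooth boundary that is mapped to a point or moves freely in a submanifold \cite{reg}.
Thus $s$ defines a vacuum, with $u=\exp(-i\log s)$ near each corner.

\emph{Uniqueness.}
Join two allowed sections by pointwise geodesics, with velocity $i\xi$.
This is again allowed, by convexity, and along it
\begin{equation}
E''=2\int_\Sigma\bigl(|\nabla\xi|^2+|[\Phi,\xi]|^2\bigr)=2\|\D\xi\|^2 .
\end{equation}
If both ends solve \eqref{Dterm}, then $E'$ vanishes at both ends.
The corners do not contribute, by the density statement of subsection \ref{cc}.
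Hence $\D\xi=0$, so $\xi\in H^0(\Sh)=0$ and the two sections coincide.

\paragraph{(iii) Smoothness.}
A parallel section that vanishes on a Neumann edge is zero, so $H^2=0$ everywhere and $\Rep$ is smooth.
An element of a stabilizer is a parallel gauge transformation, so it is trivial if one $H_v$ is trivial.
All orbits then have the same dimension, and hence are closed.
A free reductive action with closed orbits on a smooth affine variety has a smooth affine quotient \cite{Luna}.

Finally, in any vacuum $\varphi$ and $\sigma$ are parallel.
The first vanishes on the Neumann edge and the second at the corner with $H_v=1$.
So both vanish identically, and (ii) accounts for all vacua.

\paragraph{Consequences and examples.}
At a point of $\M^\circ$ the only massless fields are the $c/3$ chiral multiplets tangent to $\M^\circ$, and their scalars are neutral under both R-symmetries.
The low energy theory there is a sigma model with a Calabi-Yau target.
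In case (iii) this description holds at every vacuum, with no Coulomb branch and no singular point.

If all edges are Neumann, $\M=G_\C^{\,1-\chi}/\!/G_\C$ is the character variety of a free group.
For semisimple $G$ and $\chi<0$, the part $\M^\circ$ consists of the irreducible representations and has dimension $d_G|\chi|$.
This is the target suggested in \cite{NY}.
It is related by doubling to the real loci of the Hitchin moduli space studied in \cite{BS}.

For a disk with four edges labelled $G,1,G,H$ in cyclic order, solving $w=1$ gives $\Rep\cong G_\C\times H_\C$ and $K=H_\C^2$.
Therefore
\begin{equation}
\M=G_\C/H_\C,\qquad c=3(d_G-\dim H).
\end{equation}
For $G=\mathrm{SU}(2)$ this is the deformed conifold when $H=1$, with $c=9$.
It is the Eguchi-Hanson surface when $H=\mathrm U(1)$, with $c=6$.
For $(G,H)=(\mathrm{SO}(q+1),\mathrm{SO}(q))$ it is the affine quadric of dimension $q$, with $c=3q$.
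These quadrics carry complete Ricci-flat K\"ahler metrics \cite{Stenzel}.

\subsection{Other types of boundary condition}\label{other}
Now let a boundary circle without corners have a flat collar of circumference $L$.
In the frame $(t,n)$ the twist is trivial on the collar.
Any half-BPS boundary condition $\mathfrak B$ of flat space that preserves the supercharges with $\Gamma^{3579}\epsilon=\epsilon$ and the $\mathrm{SO}(3)\times\mathrm{SO}(3)$ R-symmetry can then be imposed without change.
This includes all the conditions of \cite{GW1} built from a Nahm pole, a subgroup and a three-dimensional SCFT.
They preserve \eqref{eps}, $R_V$ and $R_A$.

We use two standard properties of perturbative 't Hooft anomalies.
\begin{enumerate}
\item[(a)] The anomalous variation of the effective action is the integral of a local functional of the background fields. The boundary condition affects only the terms supported on that boundary.
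\item[(b)] The anomaly coefficients are unchanged by continuous deformations that preserve the symmetry, such as deformations of the metric of $\Sigma$.
\end{enumerate}

Take background fields pulled back from $\R^{1,1}$, and let $I$ be a two-dimensional anomaly coefficient.
Near the circle all data are invariant under translations along it.
By (a), the circle contributes $b(\mathfrak B)L$ to $I$, with $b(\mathfrak B)$ independent of $L$.
For two boundary conditions we therefore have
\begin{equation}
I(\mathfrak B)-I(\mathfrak B')=\bigl(b(\mathfrak B)-b(\mathfrak B')\bigr)L .
\end{equation}
By (b) the left side is independent of $L$, so both sides vanish.
Choosing $\mathfrak B'$ to be Neumann shows that \eqref{main} holds for every $\mathfrak B$.
A corner is not subject to this argument, since it has no length to vary.

The result is consistent with S-duality \cite{GW2}, which exchanges the two $\mathrm{SO}(3)$ factors and leaves $Q^R$ and $d_G$ unchanged.
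For abelian $G$ the corner term is invariant too, since duality replaces each $\h_e$ by $\h_e^\perp$.

The anomaly need not be a central charge when there is no supersymmetric vacuum.
For example, $\D\varphi=0$ has no solution if one circle carries a Nahm pole and another is Neumann.

The same argument applies to any four-dimensional $\Ncal=2$ SCFT twisted by $\mathrm U(1)_r$ \cite{Kapustin}.
Let all boundary components be circles with flat collars.
We assume that the twist satisfies flux quantization relative to the boundary, as it does in Lagrangian theories.
The twist keeps all four right-moving supercharges.
A half-BPS superconformal boundary condition preserves two of them, together with the generator $R=2I_3$ of $\mathrm{SU}(2)_R$.
This gives $\Ncal=(0,2)$ supersymmetry.

The bulk anomaly density is linear in the $\mathrm U(1)_r$ flux, which is proportional to the curvature of $\Sigma$.
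The boundaries are geodesic, so the Gauss-Bonnet theorem and (a) give
\[
I=I_0\,\chi(\Sigma)+\sum_{\text{circles}} bL .
\]
By (b), each $b$ vanishes.

The constant $I_0$ is the one for closed surfaces.
The bulk anomalies equal those of $n_v$ vector multiplets and $n_h$ hypermultiplets, where $24a_{4d}=5n_v+n_h$ and $12c_{4d}=2n_v+n_h$.
Each of the $2n_v$ gauginos has $R^2=1$ and index $-\chi/2$.
Each of the $2n_h$ hyperinos has $R=0$ and index $\chi/2$.
Hence
\begin{equation}
c_R=-3n_v\chi,\qquad c_R-c_L=-(n_v-n_h)\chi ,
\end{equation}
which is \eqref{N2}.
The mixed anomaly of $R$ with any flavor symmetry vanishes in the bulk by $\mathrm{SU}(2)_R$ invariance, and so it vanishes on $\Sigma$.
Thus $R$ extremizes the trial central charge of \cite{BB}.

For the $\Ncal=4$ SYM, \eqref{N2} reduces to $c_L=c_R=-3d_G\chi$.
For a disk it gives $c_L=-12c_{4d}$.
This is the central charge of the chiral algebra of \cite{Beem}, whose relation to the reduction on a disk is discussed in \cite{Ded}.

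\subsection{Maximal amount of supersymmetry}
We return to the $\Ncal=4$ SYM and allow any twist.
Only two-dimensional Lorentz invariance is required, so the supersymmetry algebra alone would permit a boundary to preserve all supercharges of one chirality.
We show that ellipticity forbids this.

Consider the linearized theory on the half-space $x^3\ge0$, which is the local model at any boundary point.
Split the sixteen-component spinor into the eight-dimensional eigenspaces $S$ and $S'$ of $\Gamma^{01}$.
A local, boost invariant boundary condition restricts the boundary value of the fermion $\Psi$ to a subspace
\[
\B\oplus\B',\qquad \B\subset\g\otimes S,\quad\B'\subset\g\otimes S' .
\]
We do not assume that it is $G$-invariant.
Self-adjointness of the Dirac operator requires $\B'=(\Gamma^0\Gamma^3\B)^\perp$, so that $\dim\B+\dim\B'=8d_G$.

Suppose that $\B$ contains both $\zeta\neq0$ and $\Gamma^{23}\zeta$.
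Then for every $\nu>0$ the field
\begin{equation}
\Psi=\exp\bigl(\nu(x^2\Gamma^{23}-x^3)\bigr)\zeta
\end{equation}
obeys the boundary condition and $(\Gamma^2\partial_2+\Gamma^3\partial_3)\Psi=0$.
These are massless modes localized arbitrarily close to the boundary.
Ellipticity is the absence of such modes, so it requires
\begin{equation}\label{ell}
\B\cap\Gamma^{23}\B=0,\qquad \B'\cap\Gamma^{23}\B'=0 .
\end{equation}
Each subspace then has dimension at most $4d_G$, and hence exactly $4d_G$.

For a unit parameter $\epsilon\in S'$, define the isometry
\[
T_\epsilon:\R^8\to S,\qquad T_\epsilon v=\Gamma^0v_J\Gamma^J\epsilon\qquad(J=2,\dots,9).
\]
Let $\Psi_S$ be the $S$-component of $\Psi$, and let $\partial_y$ be the null vector $\bar\epsilon\Gamma^m\epsilon\,\partial_m$, which is the same for all unit $\epsilon\in S'$.
With $A_J=(A_2,A_3,\Phi_4,\dots,\Phi_9)$, the transformations $\delta A_N=i\bar\epsilon\Gamma_N\Psi$ and $\delta\Psi=\frac12F_{MN}\Gamma^{MN}\epsilon$ give, up to non-zero constants,
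\begin{equation}
\delta A_y=0,\qquad \delta A_J=(T_\epsilon^{-1}\Psi_S)_J,\qquad \delta\Psi_S=T_\epsilon(F_{yJ}).
\end{equation}
Applying $\epsilon_1$ and then $\epsilon_2$ therefore sends $\Psi_S$ to $T_{\epsilon_2}T_{\epsilon_1}^{-1}\partial_y\Psi_S$.

For every $\zeta\in\B$, the field $\Psi=y\zeta-x^3\Gamma^3\Gamma^y\zeta$ solves the Dirac equation and the boundary condition.
It has $\partial_y\Psi_S=\zeta$.
So if $\epsilon_1$ and $\epsilon_2$ are both preserved, $\B$ is invariant under $T_{\epsilon_2}T_{\epsilon_1}^{-1}$.

Now suppose that $\epsilon_1$ and $\epsilon_2=\Gamma^{23}\epsilon_1$ are both preserved.
For $v$ in the subspace $\R^6$ of the directions $4,\dots,9$ we have $T_{\epsilon_2}v=\Gamma^{23}T_{\epsilon_1}v$.
Moreover
\begin{equation}
\dim\bigl(\B\cap(\g\otimes T_{\epsilon_1}\R^6)\bigr)\ge4d_G+6d_G-8d_G>0 .
\end{equation}
A non-zero $\zeta$ in this intersection satisfies $\Gamma^{23}\zeta=T_{\epsilon_2}T_{\epsilon_1}^{-1}\zeta\in\B$, which contradicts \eqref{ell}.
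The same argument holds with $S$ and $S'$ exchanged.

Hence the space $P$ of preserved parameters of either chirality obeys $P\cap\Gamma^{23}P=0$.
For every twist, the bulk parameters of that chirality form a space that contains $P$ and is invariant under $\Gamma^{23}$.
So $P$ has at most half of its dimension.
The reductions found in \cite{NY},
\[
(0,2)\to(0,1),\qquad(2,2)\to(1,1),\qquad(4,4)\to(2,2),
\]
are therefore maximal among local elliptic boundary conditions.
In particular, the boundary conditions \eqref{bc} preserve as much supersymmetry as is possible for the $\Ncal=(4,4)$ twist.

\end{document}
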